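\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\spl}{\langle}
\newcommand{\spr}{\rangle}

\title{A short proof of the existence of\\ modified Maxwell Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Halla proved that the modified Maxwell Steklov problem for an absorbing medium has infinitely many eigenvalues, and that they concentrate along the positive real direction.
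His argument combines the completeness theorem of Keldysh with regularity theory.
We give an elementary proof which needs neither.
A single Fourier series yields all the required compactness, and a comparison of two traces yields the eigenvalues.
The proof applies to every bounded Lipschitz domain and every bounded coercive permittivity.
Hence the previous hypotheses on smoothness, normality and topology can be dropped.
\\

\noindent
\textbf{MSC:} 35P05, 35Q61, 35R05, 47B10
\\

\noindent
\textbf{Keywords:} Steklov eigenvalues, Maxwell's equations, absorbing media, nonselfadjoint operators
\end{abstract}

\section{Introduction}

Steklov eigenvalues can be determined from scattering data at one fixed frequency, which makes them attractive for nondestructive testing \cite{CCMM}.
For Maxwell's equations the natural Steklov problem does not reduce to the eigenvalue problem of a compact operator, and Cama\~no, Lackner and Monk \cite{CLM} modified the boundary condition to repair this defect.
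If the medium absorbs energy, then the modified problem is nonselfadjoint, and it is not evident that it has any eigenvalue.
Cogar \cite{Cogar} obtained eigenvalues after a further smoothing of the boundary condition.

Halla \cite[Theorem~4.8]{Halla} settled the existence question without such a smoothing, and we know of no other proof of his theorem.
He splits off the kernel of the boundary operator by an oblique projection and applies the completeness theorem of Keldysh on the complement.
The necessary compactness is drawn from a complex version of Weber's theorem \cite{Weber} and from interpolation spaces on the boundary.
In addition one operator has to lie in a Schatten class.
This is deduced from estimates for fractional Sobolev embeddings in two separate cases.
Either the domain is $C^\infty$, and elliptic regularity on the boundary applies.
Or the domain satisfies a topological condition and the permittivity is normal and piecewise $W^{1,\infty}$, and the regularity theory of \cite{Ciarlet} applies.

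In this article we prove the theorem without these tools and without a case distinction (Theorem~\ref{thm:maxwell}).
From \cite{Halla} we keep the formulation, the injectivity assumption and the insight that membership in some Schatten class suffices.
The simplification rests on two observations.
Firstly, the boundary operator depends only on the curl of a field.
Thus the field can be exchanged for an $H^1$ field with the same curl, which is given by a Fourier series and does not involve the material coefficients.
Secondly, for large negative values of the spectral parameter a power of the resolvent has asymptotically the same trace as its selfadjoint counterpart.
Suitably scaled, the latter trace tends to infinity, whereas a finite spectrum would keep the former bounded.
The kernel of the boundary operator does not disturb this comparison and need not be split off.

The underlying devices are classical.
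The factorization \eqref{eq:factor} and the comparison of resolvent traces stem from the work of Keldysh on weak perturbations and their eigenvalue asymptotics, see \cite[Chapter~V]{GK}.
For transmission eigenvalues traces were used in \cite{HKOP,NN}.
Vector potentials are constructed by Fourier analysis e.g.\ in \cite{ABDG}, and they are a known route to compact embeddings \cite{Weber,BPS}.
Our contribution is to combine these devices into a direct existence proof.
The stability results of \cite[Section~5]{Halla} are a separate matter and are not treated here.

Section~\ref{sec:framework} lists the standard facts which we use and contains the trace argument.
Section~\ref{sec:scalar} illustrates it on the scalar problem and is not needed afterwards.
Section~\ref{sec:maxwell} contains the main theorem.

\section{Notation and framework}\label{sec:framework}

All Hilbert spaces are complex and separable, and $L(X,Y)$ and $L(X):=L(X,X)$ denote the bounded operators.
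The spectrum of an operator function $A(\cdot)$ is the set of $\lambda\in\C$ for which $A(\lambda)$ is not bijective.
Multiplication of $A(\cdot)$ from the left by a fixed invertible operator changes neither the spectrum nor the Jordan chains, and so preserves algebraic multiplicities.

For $p\in\N$ the Schatten class $K_p(X)$ consists of the compact operators $R\in L(X)$ whose singular values satisfy $\|R\|_p^p:=\sum_j s_j(R)^p<\infty$.
It is an ideal with $\|BRB'\|_p\leq\|B\|\|R\|_p\|B'\|$.
The trace $\Tr$ is cyclic and obeys H\"older's inequality \cite[Chapter~III]{GK}
\begin{align}\label{eq:hoelder}
|\Tr(R_1\cdots R_m)|\leq\|R_1\|_m\cdots\|R_m\|_m.
\end{align}
We also use Weyl's inequality $\sum_j|\tau_j|^p\leq\|R\|_p^p$ for the eigenvalues $\tau_j$ of $R$ \cite[Chapter~II]{GK}, but only for operators of finite rank, i.e.\ for matrices.

Our first lemma is a weak form of Lidskii's trace formula.
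We prove it by the familiar method of finite rank approximation, cf.\ \cite[Chapter~IV]{GGK}.

\begin{lemma}\label{lem:trace}
Let $R\in K_p(X)$ have exactly $N<\infty$ nonzero eigenvalues, counted with algebraic multiplicity.
Then $|\Tr R^{p+1}|\leq N\|R\|^{p+1}$.
\end{lemma}
\begin{proof}
Let $R_n$ be the sum of the first $n$ terms of the singular value expansion of $R$.
Then $\|R_n\|\leq\|R\|$, $\|R_n\|_p\leq\|R\|_p$ and $\|R_n-R\|_p\to0$.
Let $\delta>0$ be smaller than the modulus of each nonzero eigenvalue of $R$.
The Riesz projections of $R_n$ for $\{|z|>\delta\}$ converge in norm to that of $R$, and hence have rank $N$ for large $n$.
For such $n$ all but $N$ of the eigenvalues $\tau_j$ of the finite rank operator $R_n$ satisfy $|\tau_j|\leq\delta$.
Weyl's inequality gives
\begin{align*}
|\Tr R_n^{p+1}|=\Big|\sum_j\tau_j^{p+1}\Big|\leq N\|R\|^{p+1}+\delta\|R\|_p^p.
\end{align*}
Now let $n\to\infty$, using \eqref{eq:hoelder}, and then $\delta\to0$.
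\end{proof}

\begin{theorem}\label{thm:abstract}
Let $T\in L(X)$ be compact, and let $K\in K_p(X)$ be selfadjoint, nonnegative and of infinite rank.
Let $P$ be the orthogonal projection onto $\ker K$, and let $I-PT$ be injective.
Then $A(\lambda):=I-T-\lambda K$ has the following properties.
\begin{itemize}
\item[(a)] The spectrum has no accumulation point in $\C$, and each of its points is an eigenvalue of finite algebraic multiplicity.
\item[(b)] For each $\delta>0$ all but finitely many eigenvalues satisfy $|\arg\lambda|<\delta$.
\item[(c)] There are infinitely many eigenvalues.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $\delta\in(0,\pi/2)$ and let $\lambda\to\infty$ with $|\arg\lambda|\geq\delta$.
Since $|1-\lambda\kappa|\geq\sin\delta$ for all $\kappa\geq0$, an expansion in eigenvectors of $K$ shows that $(I-\lambda K)^{-1}\to P$ strongly.
As $T$ is compact, $(I-\lambda K)^{-1}T\to PT$ in norm.
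By the Fredholm alternative $M:=(I-PT)^{-1}$ exists.
Therefore
\begin{align}\label{eq:factor}
A(\lambda)=(I-\lambda K)\big(I-(I-\lambda K)^{-1}T\big)
\end{align}
is invertible for all large $\lambda$ with $|\arg\lambda|\geq\delta$, and
$M_t:=(I-(I+tK)^{-1}T)^{-1}\to M$ in norm as $t\to+\infty$.

For large $t>0$ define the operators
\begin{align*}
B_t:=t(I+tK)^{-1}K,\qquad R_t:=tA(-t)^{-1}K=M_tB_t,
\end{align*}
which belong to $K_p(X)$.
Then $A(\lambda)=A(-t)\big(I-(1+\lambda/t)R_t\big)$.
Thus $\lambda\mapsto t/(t+\lambda)$ maps the spectrum of $A(\cdot)$ bijectively onto the nonzero spectrum of the compact operator $R_t$, and preserves eigenvectors and algebraic multiplicities.
This proves (a), and together with the first paragraph it proves (b).

To prove (c) set $m:=p+1$ and $E_t:=M_t-M$.
From $B_tP=0$ we get $B_t(I-PT)=B_t$, i.e.\ $B_tM=B_t$.
Hence by cyclicity
\begin{align*}
\Tr R_t^m=\Tr(B_tM_t)^m=\Tr(B_t+B_tE_t)^m.
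\end{align*}
We expand the last power and apply \eqref{eq:hoelder} to each term which contains $E_t$.
Since $B_t\geq0$ we have $\|B_t\|_m^m=\Tr B_t^m$, and so
\begin{align}\label{eq:compare}
|\Tr R_t^m-\Tr B_t^m|\leq\big((1+\|E_t\|)^m-1\big)\Tr B_t^m.
\end{align}
The operator $K$ has infinitely many positive eigenvalues $\kappa_j$, whence
\begin{align*}
\Tr B_t^m=\sum_j\Big(\frac{t\kappa_j}{1+t\kappa_j}\Big)^m\to\infty\quad\text{as }t\to\infty.
\end{align*}
As $\|E_t\|\to0$, it follows from \eqref{eq:compare} that $|\Tr R_t^m|\to\infty$.
Suppose that $A(\cdot)$ has only finitely many eigenvalues, with total algebraic multiplicity $N$.
Then each $R_t$ has exactly $N$ nonzero eigenvalues.
Lemma~\ref{lem:trace} and $\|B_t\|\leq1$ give $|\Tr R_t^m|\leq N\|M_t\|^m$, which stays bounded.
This is a contradiction.
\end{proof}

From now on $\Omega\subset\R^3$ is a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu$.
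Bold letters indicate vector fields and their spaces, and $C$ is a generic constant independent of $n$ and of the functions involved.
The boundary values of $H^1(\Omega)$ functions are dense in $L^2(\Gamma)$ and satisfy \cite[Theorem~1.5.1.10]{Grisvard}
\begin{align}\label{eq:bdry}
\|w\|_{L^2(\Gamma)}^2\leq C\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)}.
\end{align}
There are bounded linear extension operators $H^1(\Omega)\to H^1(\R^3)$ and $H(\curl;\Omega)\to H(\curl;\R^3)$, see e.g.\ \cite{HLZ}.
After multiplication by a cut-off function all extensions have compact support in a fixed open cube $Q\supset\overline\Omega$ of side length $\ell$.

Let $X$ be $H^1(\Omega)$ or $H(\curl;\Omega)$.
For $u\in X$ let $\hat u_k$ be the Fourier coefficients of its extension with respect to the orthonormal basis $e_k(x):=\ell^{-3/2}e^{ik\cdot x}$, $k\in\frac{2\pi}{\ell}\mathbb{Z}^3$, of $L^2(Q)$.
The closed subspaces
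\begin{align*}
X_n:=\{u\in X\colon \hat u_k=0\text{ for all }|k|<n\},\qquad n=1,2,\dots,
\end{align*}
have codimension at most $Cn^3$.
For a Hilbert space $Y$ and $B\in L(X,Y)$ this yields the criterion
\begin{align}\label{eq:crit}
\|Bu\|_Y^2\leq \frac{C}{n}\|u\|_X^2\ \text{ for all $n$ and }u\in X_n
\quad\Longrightarrow\quad B\text{ is compact and }B^*B\in K_4(X).
\end{align}
Indeed, such a $B$ is within distance $Cn^{-1/2}$ of an operator of rank at most $Cn^3$.
Thus it is compact and $s_j(B^*B)=s_j(B)^2=O(j^{-1/3})$.

\section{The scalar Steklov problem}\label{sec:scalar}

As an illustration we recover \cite[Theorem~3.3]{Halla}.
The problem is to find $\lambda\in\C$ and a nonzero $u\in H^1(\Omega)$ with
\begin{align}\label{eq:scalar}
\spl\mu^{-1}\nabla u,\nabla u'\spr_{\bL^2(\Omega)}-\omega^2\spl\epsilon u,u'\spr_{L^2(\Omega)}
=\lambda\spl u,u'\spr_{L^2(\Gamma)}\quad\text{for all }u'\in H^1(\Omega).
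\end{align}

\begin{theorem}
Let $\mu^{-1}\in L^\infty(\Omega)^{3\times3}$ be real, symmetric and uniformly positive definite, $\epsilon\in L^\infty(\Omega)$ and $\omega\in\R$.
Suppose that $\div\mu^{-1}\nabla u+\omega^2\epsilon u=0$ has no nonzero solution in $H^1_0(\Omega)$.
Then \eqref{eq:scalar} has the properties (a)--(c) of Theorem~\ref{thm:abstract}.
\end{theorem}
\begin{proof}
Give $X=H^1(\Omega)$ the scalar product $\spl\mu^{-1}\nabla u,\nabla u'\spr_{\bL^2(\Omega)}+\spl u,u'\spr_{L^2(\Omega)}$.
Let $J\colon X\to L^2(\Omega)$ be the embedding and $\gamma\colon X\to L^2(\Gamma)$ the restriction to the boundary.
Then \eqref{eq:scalar} reads $(I-T-\lambda K)u=0$ with $T:=J^*(1+\omega^2\epsilon)J$ and $K:=\gamma^*\gamma$.
On $X_n$ Parseval's identity gives $\|Ju\|\leq Cn^{-1}\|u\|_X$.
By \eqref{eq:bdry} and \eqref{eq:crit}, $T$ is compact and $K\in K_4(X)$.
The rank of $K$ is infinite because $\gamma$ has dense range.
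Finally $\ker K=H^1_0(\Omega)$, so $u=PTu$ is the weak form of the Dirichlet problem in the hypothesis.
Hence Theorem~\ref{thm:abstract} applies.
\end{proof}

\section{The modified Maxwell Steklov problem}\label{sec:maxwell}

Now let $X:=H(\curl;\Omega)$ and
\begin{align*}
a(\bu,\bu'):=\spl\mu^{-1}\curl\bu,\curl\bu'\spr_{\bL^2(\Omega)}-\omega^2\spl\epsilon\bu,\bu'\spr_{\bL^2(\Omega)}.
\end{align*}
The eigenvalue problem of \cite{CLM}, in the weak form analyzed in \cite{Halla}, is to find $\lambda\in\C$ and a nonzero $\bu\in X$ with
\begin{align}\label{eq:maxwell}
a(\bu,\bu')=\lambda\spl S\bu,S\bu'\spr_{\bL^2(\Gamma)}\quad\text{for all }\bu'\in X,
\end{align}
where $S\bu:=-\nabla_\Gamma\Delta_\Gamma^{-1}\div_\Gamma(\nu\times\bu)$.
Let us spell out this definition.
The space $G:=\nabla_\Gamma H^1(\Gamma)$ is a closed, infinite dimensional space of tangential fields in $\bL^2(\Gamma)$.
The surface divergence $\div_\Gamma(\nu\times\bu)=-\nu\cdot\curl\bu\in H^{-1/2}(\Gamma)$ depends continuously on $\bu\in X$ and annihilates locally constant functions, see \cite[Chapter~3]{Monk}.
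The operator $S\in L(X,\bL^2(\Gamma))$ is determined by
\begin{align*}
S\bu\in G,\qquad
\spl S\bu,\nabla_\Gamma q\spr_{\bL^2(\Gamma)}=\spl\div_\Gamma(\nu\times\bu),q\spr
\quad\text{for all }q\in H^1(\Gamma).
\end{align*}
If $\bu\in\bH^1(\Omega)$, then the right-hand side equals $-\spl\nu\times\bu,\nabla_\Gamma q\spr_{\bL^2(\Gamma)}$.
Let $\Pi$ be the orthogonal projection of $\bL^2(\Gamma)$ onto $G$.
We read off the only two properties of $S$ which we need (cf.\ \cite[Section~2]{Halla19}):
\begin{align}\label{eq:S}
S\bu=0\ \text{ if }\curl\bu=0,\qquad\qquad
S\bw=-\Pi(\nu\times\bw)\ \text{ if }\bw\in\bH^1(\Omega).
\end{align}

\begin{assumption}\label{ass:coeff}
The matrix functions $\mu^{-1}$ and $\epsilon$ belong to $L^\infty(\Omega)^{3\times3}$, $\mu^{-1}$ is real and symmetric, and there is $c>0$ with
$\xi^*\mu^{-1}(x)\xi\geq c|\xi|^2$ and $\Re(\xi^*\epsilon(x)\xi)\geq c|\xi|^2$
for all $\xi\in\C^3$ and almost all $x\in\Omega$.
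\end{assumption}

\begin{assumption}\label{ass:inj}
If $\bu\in\ker S$ and $a(\bu,\bu')=0$ for all $\bu'\in\ker S$, then $\bu=0$.
\end{assumption}

These are Assumptions~3.1, 4.1 and~4.7 of \cite{Halla}, see also Remark~\ref{rem:eps}.
We give $X$ the equivalent scalar product
$\spl\bu,\bu'\spr_X:=\spl\mu^{-1}\curl\bu,\curl\bu'\spr_{\bL^2(\Omega)}+\spl\bu,\bu'\spr_{\bL^2(\Omega)}$.
Let $P_Z$ and $P_V$ be the orthogonal projections onto
\begin{align*}
Z:=\{\bz\in X\colon\curl\bz=0\}\qquad\text{and}\qquad V:=Z^\perp,
\end{align*}
and let $J\colon X\to\bL^2(\Omega)$ be the embedding.
Since $Z$ comprises all curl-free fields and not only the gradients, the topology of $\Omega$ will play no role.

\begin{lemma}\label{lem:fourier}
The operator $JP_V$ is compact.
The operator $K:=S^*S$ belongs to $K_4(X)$ and has infinite rank.
\end{lemma}
\begin{proof}
For $\bu\in X_n$ set
\begin{align*}
\bw:=\sum_{|k|\geq n}\bw_ke_k,\qquad \bw_k:=\hat\bu_k-\frac{k\cdot\hat\bu_k}{|k|^2}\,k.
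\end{align*}
Then $k\times\bw_k=k\times\hat\bu_k$ and $|k||\bw_k|=|k\times\hat\bu_k|$.
The vectors $ik\times\hat\bu_k$ are the Fourier coefficients of the curl of the extension of $\bu$, so $\sum_k|k\times\hat\bu_k|^2\leq C\|\bu\|_X^2$.
Hence the restriction of $\bw$ to $\Omega$ satisfies
\begin{align*}
\bu-\bw\in Z,\qquad \|\bw\|_{\bH^1(\Omega)}\leq C\|\bu\|_X,\qquad \|\bw\|_{\bL^2(\Omega)}\leq Cn^{-1}\|\bu\|_X.
\end{align*}
The spaces $V$ and $Z$ are orthogonal in $\bL^2(\Omega)$ too, because the two scalar products agree if one argument is curl-free.
Therefore
\begin{align*}
\|P_V\bu\|_{\bL^2(\Omega)}=\|P_V\bw\|_{\bL^2(\Omega)}\leq\|\bw\|_{\bL^2(\Omega)}\leq Cn^{-1}\|\bu\|_X.
\end{align*}
Likewise \eqref{eq:S} and \eqref{eq:bdry} give
\begin{align*}
\|S\bu\|_{\bL^2(\Gamma)}^2=\|S\bw\|_{\bL^2(\Gamma)}^2\leq\|\bw\|_{\bL^2(\Gamma)}^2\leq Cn^{-1}\|\bu\|_X^2.
\end{align*}
By \eqref{eq:crit}, $JP_V$ is compact and $K\in K_4(X)$.

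For $\bg\in G$ choose $\bw^{(j)}\in\bH^1(\Omega)$ whose boundary values tend to $\nu\times\bg$ in $\bL^2(\Gamma)$.
Then $S\bw^{(j)}\to-\Pi(\nu\times(\nu\times\bg))=\bg$.
Thus the range of $S$ is dense in $G$, and $K$ has infinite rank.
\end{proof}

We can now prove the main result, which contains both cases of \cite[Theorem~4.8]{Halla}.

\begin{theorem}\label{thm:maxwell}
Suppose that $\Omega\subset\R^3$ is a bounded Lipschitz domain, $\omega\in\R\setminus\{0\}$, and Assumptions~\ref{ass:coeff} and~\ref{ass:inj} hold.
Then the spectrum of \eqref{eq:maxwell} is infinite and has no accumulation point in $\C$.
Each of its points is an eigenvalue of finite algebraic multiplicity, and for each $\delta>0$ all but finitely many of them satisfy $|\arg\lambda|<\delta$.
\end{theorem}
\begin{proof}
The operator function of \eqref{eq:maxwell} is $A(\lambda)=I-F-\lambda K$ with $F:=J^*(1+\omega^2\epsilon)J$.
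Consider $D:=I-P_ZFP_Z$.
This operator is the identity on $V$ and maps $Z$ into $Z$, where
\begin{align*}
\spl D\bz,\bz'\spr_X=-\omega^2\spl\epsilon\bz,\bz'\spr_{\bL^2(\Omega)},\qquad\bz,\bz'\in Z.
\end{align*}
Since $\|\bz\|_X=\|\bz\|_{\bL^2(\Omega)}$ on $Z$, the Lax--Milgram lemma shows that $D$ is invertible.
By \eqref{eq:S} we have $Z\subset\ker S=\ker K$.
Hence the range of $K$ lies in $(\ker S)^\perp\subset V$, and $DK=K$.
Consequently
\begin{align*}
A(\lambda)=D(I-T-\lambda K),\qquad T:=D^{-1}(F-P_ZFP_Z)=D^{-1}(P_VF+P_ZFP_V).
\end{align*}
We verify the hypotheses of Theorem~\ref{thm:abstract} for $I-T-\lambda K$.
By Lemma~\ref{lem:fourier}, $K$ is as required, and $T$ is compact because $JP_V$ and its adjoint $P_VJ^*$ are.
Let $P$ be the orthogonal projection onto $\ker S$ and let $\bu=PT\bu$.
Then $\bu\in\ker S$ and $P(I-T)\bu=0$.
So $(I-T)\bu$ lies in $(\ker S)^\perp$, where $D$ is the identity.
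Thus $A(0)\bu=(I-T)\bu$ is orthogonal to $\ker S$, and $\bu=0$ by Assumption~\ref{ass:inj}.
The claim now follows from Theorem~\ref{thm:abstract}.
\end{proof}

\begin{remark}[Coercivity of the permittivity]\label{rem:eps}
Assumption~4.1 of \cite{Halla} is printed with $\epsilon^{-1}$ in place of $\epsilon$ in the coercivity condition.
The condition on $\epsilon$ itself is the one used there (see the proof of Proposition~4.2, and also Assumption~5.1), and the two are equivalent if $\epsilon$ and $\epsilon^{-1}$ are both bounded.
An unbounded $\epsilon^{-1}$ cannot be admitted.
Indeed, let $\Omega$ be the unit ball, $\mu=1$ and $\epsilon(x)=(1+i)|x|$.
Then $\Re\epsilon^{-1}\geq1/2$, and Assumption~\ref{ass:inj} follows from the imaginary part of $a(\bu,\bu)$.
However, gradient fields $\bz$ supported in $\{|x|<r\}$, $r<1$, satisfy $\|A(\lambda)\bz\|_X\leq\sqrt2\,\omega^2r\|\bz\|_X$, so the spectrum is all of $\C$.
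\end{remark}

\end{document}
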